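\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title[Centralizers involving few primes]{Profinite groups in which centralizers involve few primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Profinite groups, centralizers, orders of elements}
\subjclass[2020]{20E18}

\begin{abstract}
Let $\pi_1,\dots,\pi_k$ be sets of primes and $G$ a profinite group. We prove two results which extend theorems of Shumyatsky on virtually pro-$p$ groups.

\noindent Theorem \ref{cent}. If the centralizer of each nontrivial element is virtually pro-$\pi_i$ for some $i$, then $G$ is virtually pro-$\pi_i$ for some $i$. If torsion centralizers are also allowed, the only further possibility is that $G$ is torsion.

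\noindent Theorem \ref{ord}. If each element of infinite order is a $\pi_i$-element for some $i$, then $G$ is torsion or virtually pro-$\pi_i$ for some $i$.

\noindent Both results fail for every infinite strictly increasing sequence of sets of primes. The groups showing this also disprove a conjecture of Shumyatsky and Zalesskii on centralizers of finite rank, and they contradict an assertion of Herfort on orders of elements.
\end{abstract}

\maketitle

\section{Introduction}

The study of groups whose element orders involve few primes goes back to Higman \cite{higman} and Suzuki \cite{suzuki}, who treated finite soluble and finite simple groups in which all element orders are prime powers. For profinite groups such restrictions have a stronger effect, provided that one is willing to pass to an open subgroup. As usual, a profinite group has a property \emph{virtually} if some open subgroup has it. Shumyatsky \cite[Theorems 1.2 and 1.3]{shu} proved the following about a profinite group $G$.
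\begin{enumerate}
\item[(S1)] If the centralizer of each nontrivial element is virtually pro-$p$, with $p$ depending on the element, then $G$ is virtually pro-$p$ for some $p$.
\item[(S2)] If each element of infinite order has prime power order, then $G$ is torsion or virtually pro-$p$ for some $p$.
\end{enumerate}
Other conditions on centralizers in profinite groups are considered in \cite{acn,rank,shuthi,shuza}.

In this paper we show that (S1) and (S2) are instances of principles that hold for every finite family of sets of primes. The sets may be infinite and may overlap.

\begin{theorem}\label{cent} Let $\pi_1,\dots,\pi_k$ be sets of primes and $G$ a profinite group.
\begin{enumerate}
\item[(i)] If for each nontrivial $x\in G$ there is $i$ such that $C_G(x)$ is virtually pro-$\pi_i$, then $G$ is virtually pro-$\pi_i$ for some $i$.
\item[(ii)] If for each nontrivial $x\in G$ the centralizer $C_G(x)$ is torsion or virtually pro-$\pi_i$ for some $i$, then $G$ is torsion or virtually pro-$\pi_i$ for some $i$.
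\end{enumerate}
\end{theorem}

The converse statements are obvious. The second theorem concerns orders of elements.

\begin{theorem}\label{ord} Let $\pi_1,\dots,\pi_k$ be sets of primes and $G$ a profinite group.
\begin{enumerate}
\item[(i)] If each element of $G$ is a $\pi_i$-element for some $i$, then $G$ is virtually pro-$\pi_i$ for some $i$.
\item[(ii)] If each element of infinite order is a $\pi_i$-element for some $i$, then $G$ is torsion or virtually pro-$\pi_i$ for some $i$.
\end{enumerate}
\end{theorem}

For example, suppose that $G$ has infinite Sylow subgroups for the primes $p_1,\dots,p_k$. Then the centralizer of a single nontrivial element has infinite Sylow subgroups for all these primes. Moreover, $G$ has an element whose order is divisible by all of them, and this element can be taken of infinite order unless $G$ is torsion.

Let $\mathfrak P_n$ be the class of profinite groups that are virtually pro-$\pi$ for some set $\pi$ of at most $n$ primes.

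\begin{corollary}\label{cor} Let $n\geq1$ and let $G$ be a profinite group.
\begin{enumerate}
\item[(i)] If all centralizers of nontrivial elements lie in $\mathfrak P_n$, then $G\in\mathfrak P_n$.
\item[(ii)] If each centralizer of a nontrivial element is torsion or lies in $\mathfrak P_n$, then $G$ is torsion or lies in $\mathfrak P_n$.
\item[(iii)] If the order of each element of infinite order is divisible by at most $n$ primes, then $G$ is torsion or lies in $\mathfrak P_n$.
\end{enumerate}
\end{corollary}

For $n=1$, parts (i) and (iii) are (S1) and (S2), while part (ii) has a weaker hypothesis than (S1) and takes the torsion groups into account.

One would like to allow infinitely many sets $\pi_i$, and in particular to replace ``at most $n$ primes'' by ``finitely many primes''. This is impossible. We write $\pi(G)$ for the set of primes dividing the order of $G$.

\begin{theorem}\label{ex} For every nonempty set of primes $\sigma$ there is a torsion-free prosoluble group $G$ of infinite rank with $\pi(G)=\sigma$ such that, for each nontrivial $x\in G$, the centralizer $C_G(x)$ is virtually abelian of finite rank and $\pi(C_G(x))$ is finite.
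\end{theorem}

Being torsion-free, this group is virtually pro-$\pi$ only if $\sigma\subseteq\pi$. Given a strictly increasing sequence $\pi_1\subset\pi_2\subset\cdots$, take for $\sigma$ its union. We see that all four statements in Theorems \ref{cent} and \ref{ord} fail for that sequence. We do not determine all the infinite families for which they hold.

Theorem \ref{ex} has two further consequences. Shumyatsky and Zalesskii \cite{shuza} conjectured that a profinite group in which all centralizers of nontrivial elements have finite rank is either pro-$p$ or of finite rank; see \cite[Conjecture 1.1]{rank}. This was proved in \cite{rank} when the ranks of the centralizers are bounded. Theorem \ref{ex} shows that the conjecture is false, even for groups involving only two primes.

Next, for infinite $\sigma$ the order of $G$ is divisible by infinitely many primes, although this is not true of the order of any element. This contradicts the main assertion of Herfort's paper \cite{herf2}, in the form in which it is quoted in \cite[Section 2]{shu} and \cite[proof of Lemma 4.2]{wilson}. Herfort's earlier theorem on torsion groups \cite{herf1} is not affected. Corollary \ref{cor}(iii) and Proposition \ref{survive} give two valid substitutes for the assertion.

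Our proofs develop an idea from \cite[Lemma 4.4]{shu}, where the normalizers of smaller and smaller open subgroups of one Sylow subgroup are considered. To control several primes at once, we first pass to a prosoluble subgroup and then work with P.~Hall's relative system normalizers. System normalizers were applied to centralizer problems also in \cite{shuthi}. The recent theorem of Peng and Yang \cite{py}, that profinite torsion groups have finite exponent, is used only to reduce the second parts of Theorems \ref{cent} and \ref{ord} (and hence parts (ii) and (iii) of the corollary) to the prosoluble case. Nothing else depends on it.

Section 2 contains the tools. The three theorems are proved in Sections 3, 4 and 5.

\section{Preliminaries}

Subgroups of profinite groups are closed unless they are called abstract, and automorphisms are continuous. For orders of profinite groups, and for Sylow and Hall theory in prosoluble groups, see \cite[Section 2.3]{rz}. We write $\rho'$ for the complement of a set of primes $\rho$, and $B^\#$ for the set of nontrivial elements of a group $B$.

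Call a profinite group $G$ \emph{$\rho$-large} if it is not virtually pro-$\rho'$. This happens exactly when either $\rho\cap\pi(G)$ is infinite or $G$ has an infinite Sylow $p$-subgroup for some $p\in\rho$. Open subgroups of a $\rho$-large group are $\rho$-large, and a group with a $\rho$-large subgroup or quotient is $\rho$-large. If $G$ is prosoluble and $\rho$-large and $\rho\subseteq\pi$, then the Hall $\pi$-subgroups of $G$ are $\rho$-large.

The three parts of the next theorem are due to Herfort \cite{herf1}, Zelmanov \cite{ze}, and Peng and Yang \cite[Theorem 1.1]{py}, respectively.

\begin{theorem}\label{tors} Let $G$ be a profinite torsion group. Then
\begin{enumerate}
\item[(i)] $\pi(G)$ is finite;
\item[(ii)] $G$ is locally finite;
\item[(iii)] $G$ has finite exponent.
\end{enumerate}
\end{theorem}

The following lemma is a variant of \cite[Lemma 2.1]{shu}.

\begin{lemma}\label{lf} Let $E$ be an infinite abstract $q$-group which is locally finite and residually finite. For each $x\in E$ the centralizer $C_E(x)$ contains an infinite elementary abelian subgroup.
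\end{lemma}
\begin{proof} Let $X$ be a finite subgroup of $E$. Take a normal subgroup $N$ of finite index with $N\cap X=1$, and take $1\neq y\in N$. The finite $q$-group $\langle X,y\rangle$ has a central element $z$ of order $q$ lying in $N$, so that $\langle X,z\rangle=X\times\langle z\rangle$. Start with $X=\langle x\rangle$ and repeat this step. The successive elements $z$ generate the required subgroup.
\end{proof}

We need three facts about coprime action. The first two follow from their finite versions \cite[Theorems 6.2.2 and 6.2.4]{go} by taking inverse limits. The third is a theorem of Shumyatsky \cite{qj}; see also \cite[Lemma 2.7]{shu}.

\begin{lemma}\label{cc} Let an elementary abelian group $B$ of order $q^2$ act on a pro-$q'$ group $K$.
\begin{enumerate}
\item[(i)] For every prime $p$ there is a $B$-invariant Sylow $p$-subgroup in $K$.
\item[(ii)] $K$ is generated by the subgroups $C_K(b)$ with $b\in B^\#$.
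\item[(iii)] If $C_K(b)$ is torsion for all $b\in B^\#$, then $K$ is torsion.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{hyper} Let a finite elementary abelian $q$-group $B$ act on a pro-$q'$ group $K$. If $K$ is $\rho$-large (respectively, non-torsion), then $B$ has a subgroup $B_0$ of index at most $q$ such that $C_K(B_0)$ is $\rho$-large (respectively, non-torsion).
\end{lemma}
\begin{proof} If $|B|\leq q$, take $B_0=1$. Otherwise it is enough to find $b\in B^\#$ such that $C_K(b)$ has the property in question, since we can then apply induction to the action of $B/\langle b\rangle$ on $C_K(b)$. In looking for $b$ we may assume that $|B|=q^2$.

If $K$ is non-torsion, use Lemma \ref{cc}(iii). Suppose that $K$ is $\rho$-large while every $C_K(b)$ with $b\in B^\#$ is virtually pro-$\rho'$. There is a $B$-invariant open subgroup $U$ of $K$ such that all the $C_U(b)$ are pro-$\rho'$. Since $U$ is $\rho$-large, it has a nontrivial $B$-invariant Sylow $p$-subgroup $S$ for some $p\in\rho$. Then $C_S(b)=1$ for all $b\in B^\#$, contrary to Lemma \ref{cc}(ii).
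\end{proof}

\begin{lemma}\label{finnormal} Let $m\geq1$ and let $L$ be a nontrivial prosoluble group with $2\notin\pi(L)$. Suppose that for each prime $q$ the Sylow $q$-subgroups of $L$ are finite and have no elementary abelian subgroup of order $q^{m+1}$. Then $L$ has a nontrivial finite normal subgroup of prime power order.
\end{lemma}
\begin{proof} Let $q$ be odd. By a theorem of Thompson \cite[Satz III.12.3]{huppert}, if all abelian normal subgroups of a finite $q$-group can be generated by $m$ elements, then all its subgroups can be generated by $m(m+1)/2$ elements. Hence the chief factors of the finite quotients of $L$ have bounded dimension. By Zassenhaus's theorem \cite[Theorem 3.23]{robinson}, the derived length of a soluble linear group is bounded in terms of its degree. So some term $L^{(d)}$ of the derived series centralizes all these chief factors and is therefore pronilpotent. Thus either $L^{(d)}$ or the last nontrivial term of the derived series is a nontrivial pronilpotent normal subgroup. Any of its nontrivial Sylow subgroups will do.
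\end{proof}

Repeated use of the Frattini argument allows us to pass to prosoluble groups.

\begin{lemma}\label{red} Let $\rho_1,\rho_2,\dots$ be finitely or countably many sets of primes, and let $G$ be a profinite group which is $\rho_i$-large for every $i$. Then $G$ has a prosoluble subgroup $H$ which is $\rho_i$-large for every $i$. If $G$ is non-torsion, $H$ can be chosen non-torsion.
\end{lemma}
\begin{proof} We construct open normal subgroups $G=N_0\geq N_1\geq\cdots$ and open subgroups $G=H_0\geq H_1\geq\cdots$ such that $N_j\leq H_j$, the group $H_j/N_j$ is soluble, and $H_j=H_{j+1}N_j$.

Suppose that $N_j$ and $H_j$ are given. Let $p$ be any prime and $N_{j+1}\leq N_j$ any open normal subgroup of $G$. Use bars for images modulo $N_{j+1}$, and let $S$ be a Sylow $p$-subgroup of $\bar N_j$. By the Frattini argument the normalizer of $S$ in $\bar H_j$ supplements $\bar N_j$. Inside this normalizer choose a minimal subgroup $X$ with $X\bar N_j=\bar H_j$. Then $X\cap\bar N_j\leq\Phi(X)$, so $X$ is soluble. Let $H_{j+1}$ be the preimage of the soluble group $SX$. Note that the kernel of the epimorphism $H_{j+1}/N_{j+1}\to H_j/N_j$ contains $S$.

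It remains to choose $p$ and $N_{j+1}$. For each $i$ reserve infinitely many steps. At these steps arrange that $p\in\rho_i$ and $p$ divides $|N_j:N_{j+1}|$, which is possible because $N_j$ is $\rho_i$-large. If $G$ is non-torsion, reserve infinitely many other steps, and at these arrange that $N_j/N_{j+1}$ has a $p$-element of order greater than $j$. This is possible because otherwise $N_j$ would have exponent dividing $j!$.

Put $H^*=\bigcap H_j$ and $N=\bigcap N_j$. By compactness $H^*N_j=H_j$ for all $j$, so $H^*/N$ is the inverse limit of the groups $H_j/N_j$. It is prosoluble and $\rho_i$-large for every $i$, and it has infinite exponent if $G$ is non-torsion. By \cite[Lemma 2.8.15]{rz} there is a subgroup $H$ such that $HN=H^*$ and $H\cap N\leq\Phi(H)$. Since $\Phi(H)$ is pronilpotent, $H$ is prosoluble. It maps onto $H^*/N$, so it is $\rho_i$-large for every $i$. Finally, if $G$ is non-torsion, then $H$ has infinite exponent and is non-torsion by Theorem \ref{tors}(iii).
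\end{proof}

\section{Theorem \ref{cent}}

In view of Lemma \ref{red}, the main work concerns prosoluble groups. Let $G$ be prosoluble, and fix a Sylow basis $\{P_q\}$ of $G$, that is, a family of pairwise permutable Sylow subgroups, one for each prime \cite[Proposition 2.3.9]{rz}. For a set of primes $\pi$, the subgroup $G_\pi$ generated by the $P_q$ with $q\in\pi$ is a Hall $\pi$-subgroup, and $G_\pi\cap G_\tau=G_{\pi\cap\tau}$.

For a prime $q$ and an open normal subgroup $N$ of $G$, put
$$R_q(N)=N_{P_q}(G_{q'}\cap N).$$
If $M\leq N$, then $R_q(N)\leq R_q(M)$. Hence the union
$$E_q=\bigcup_N R_q(N)$$
is directed and is an abstract subgroup of $P_q$.

\begin{lemma}\label{basis} Let $N$ be an open normal subgroup of $G$.
\begin{enumerate}
\item[(i)] $P_q=(P_q\cap N)R_q(N)$. In particular, $E_q$ is dense in $P_q$.
\item[(ii)] $R_q(N)$ normalizes $G_\pi\cap N$ for every set of primes $\pi$.
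\item[(iii)] If $q\neq s$, then $R_q(N)\cap N$ commutes with $R_s(N)\cap N$.
\item[(iv)] If $P_q$ is infinite and $E_q$ is torsion, then the centralizer in $E_q$ of any element of $E_q$ contains an infinite elementary abelian subgroup.
\end{enumerate}
\end{lemma}
\begin{proof} (i) The subgroup $K=G_{q'}\cap N$ is a Hall $q'$-subgroup of $N$, so the group $X=P_qN$ equals $P_qK$. By Dedekind's law $N_X(K)=R_q(N)K$. The Frattini argument gives $X=NN_X(K)=NR_q(N)$, and we intersect this with $P_q$.

(ii) If $q\in\pi$, then $R_q(N)\leq G_\pi$. If $q\notin\pi$, then $G_\pi\cap N$ is the intersection of $G_{\pi\cup\{q\}}$ and $G_{q'}\cap N$, and $R_q(N)$ normalizes both.

(iii) By (ii), the commutator of the two subgroups lies in both $P_q\cap N$ and $P_s\cap N$.

(iv) Each $R_q(N)$ is locally finite by Theorem \ref{tors}(ii), and hence so is $E_q$. By (i) the group $E_q$ is infinite. Apply Lemma \ref{lf}.
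\end{proof}

\begin{lemma}\label{big} Let $G$ be $\rho_i$-large for $i=1,\dots,k$. Suppose that, for some prime $q$, the group $E_q$ is torsion and contains an elementary abelian subgroup $B$ of order $q^{k+2}$. Then there is $b\in B^\#$ such that $C_G(b)$ is $\rho_i$-large for every $i$ and such that $C_{G_{q'}}(b)$ is non-torsion if $G_{q'}$ is non-torsion.
\end{lemma}
\begin{proof} Choose $N$ with $B\leq R_q(N)$. Then $B$ acts on the open subgroup $K=G_{q'}\cap N$ of $G_{q'}$. For each $i$ such that $K$ is $\rho_i$-large, Lemma \ref{hyper} gives a subgroup of index at most $q$ in $B$ whose centralizer in $K$ is $\rho_i$-large. If $K$ is non-torsion, it gives one more such subgroup, with non-torsion centralizer in $K$. We have at most $k+1$ subgroups, so there is $b\in B^\#$ lying in all of them.

Now let $i$ be an index such that $K$ is not $\rho_i$-large. Since $G$ is $\rho_i$-large, we have $q\in\rho_i$ and $P_q$ is infinite. By Lemma \ref{basis}(iv) the subgroup $C_{P_q}(b)$ is infinite, so $C_G(b)$ is $\rho_i$-large in this case too.
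\end{proof}

\begin{proposition}\label{pcent} Let $k\geq1$ and let $G$ be a prosoluble group which is $\rho_i$-large for $i=1,\dots,k$. Then $G$ has a nontrivial element $x$ of prime power (possibly infinite) order such that $C_G(x)$ is $\rho_i$-large for every $i$, and $C_G(x)$ is non-torsion if $G$ is non-torsion.
\end{proposition}
\begin{proof} We distinguish two cases.

\smallskip
\emph{Case 1. There is a prime $q$ such that $P_q$ is infinite and $E_q$ is torsion.}

By Lemma \ref{basis}(iv) we can apply Lemma \ref{big}. This provides $x$ unless $G$ is non-torsion and $G_{q'}$ is torsion, so assume that we are in that situation. Every element is a product of a $q$-element and a $q'$-element which commute, and therefore $P_q$ is non-torsion.

If $P_s$ is infinite for some $s\neq q$, then $E_s$ is torsion and $G_{s'}$ is not, so we apply Lemma \ref{big} to the prime $s$ instead. Otherwise $G_{q'}$ is finite by Theorem \ref{tors}(i). Then $G$ is virtually pro-$q$, and so $q\in\rho_i$ for every $i$. Any element of infinite order in $P_q$ can be taken as $x$.

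\smallskip
\emph{Case 2. Whenever $P_q$ is infinite, $E_q$ is non-torsion.}

Let $I$ be the set of indices $i$ such that $\rho_i$ contains a prime with infinite Sylow subgroups. Choose one such prime for each $i\in I$, and let $\alpha$ be the finite set of chosen primes. There is an open normal subgroup $N$ such that $R_p(N)$ is non-torsion for all $p\in\alpha$. For each $p\in\alpha$ choose a subgroup $A_p\cong\mathbb Z_p$ in $R_p(N)\cap N$. By Lemma \ref{basis}(iii) these subgroups generate an abelian group $A=\prod_{p\in\alpha}A_p$, which is $\rho_i$-large for each $i\in I$. If $I=\{1,\dots,k\}$, take for $x$ a generator of one of the $A_p$.

Assume that $I\neq\{1,\dots,k\}$. For $i\notin I$, any $\rho_i$-large subgroup of $G$ involves infinitely many primes and so is non-torsion by Theorem \ref{tors}(i). Thus it suffices to make $C_G(x)$ $\rho_i$-large for every $i$.

Let $\tau$ be the set of odd primes $q$ for which $P_q$ is finite and nontrivial. Then $\rho_i\cap\tau$ is infinite for each $i\notin I$. For $q\in\tau$ we have $E_q=P_q$. So if, for some $q\in\tau$, the group $P_q$ has an elementary abelian subgroup of order $q^{k+2}$, we are done by Lemma \ref{big}.

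Otherwise Lemma \ref{finnormal} applies to $L=G_\tau\cap N$, and $L$ has a nontrivial finite normal $s$-subgroup for some $s\in\tau$. Let $x\neq1$ be an element of that subgroup. Then $C_L(x)$ is open in $G_\tau$, so it is $\rho_i$-large for each $i\notin I$. Further, $x$ lies in the Sylow subgroup $P_s\cap N$ of $L$. This subgroup is finite, and it is normalized by $A$ by Lemma \ref{basis}(ii). Hence $C_A(x)$ is open in $A$, and it is $\rho_i$-large for each $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cent}] Suppose that $G$ is not virtually pro-$\pi_i$ for any $i$. This means that $G$ is $\pi_i'$-large for every $i$. By Lemma \ref{red} and Proposition \ref{pcent} there are a subgroup $H$ and a nontrivial element $x\in H$ such that $C_H(x)$ is $\pi_i'$-large for every $i$. Then $C_G(x)$ is not virtually pro-$\pi_i$ for any $i$, which proves (i). If $G$ is also non-torsion, we can choose $H$ and $x$ so that $C_H(x)$ is non-torsion. This proves (ii).
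\end{proof}

\section{Theorem \ref{ord}}

Here we build the required element by induction, one prime at a time. Recall that if two elements commute and have coprime orders, then the order of their product is the product of their orders.

\begin{proposition}\label{pord} Let $G$ be a prosoluble group which is $\rho_i$-large for $i=1,\dots,k$. Then $G$ has an element $g$ whose order is divisible by a prime from each $\rho_i$. If $G$ is non-torsion, $g$ can be chosen of infinite order.
\end{proposition}
\begin{proof} We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$, put $\rho=\rho_1\cup\dots\cup\rho_k$, and keep the notation of Section 3.

\smallskip
\emph{Case 1. For some $q\in\rho$ the Sylow $q$-subgroups are infinite and torsion.}

If $G$ is non-torsion, then so is $G_{q'}$. By Lemmas \ref{basis}(iv) and \ref{big} there is an element $b$ of order $q$ such that a Hall $q'$-subgroup $D$ of $C_G(b)$ is $\rho_i$-large whenever $q\notin\rho_i$, and is non-torsion if $G$ is. There are fewer than $k$ indices $i$ with $q\notin\rho_i$. Induction, applied to $D$ and these sets $\rho_i$, gives an element $y\in D$. Take $g=by$.

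\smallskip
\emph{Case 2. There is no such prime.}

Then for each $i$ a Hall $\rho_i$-subgroup of $G$ either has a non-torsion Sylow subgroup or involves infinitely many primes. By Theorem \ref{tors}(i) it is non-torsion. Apply Proposition \ref{pcent} to $G_\rho$. We obtain a prime $s\in\rho$ and a nontrivial $s$-element $x$ such that $C=C_G(x)$ is non-torsion and $\rho_i$-large for every $i$. If Case 1 applies to $C$, then $C$ contains the required element. So we may assume that Case 2 applies to $C$. Then the Hall $\rho_i$-subgroups of $C$ are non-torsion for every $i$.

Let $J$ be the set of indices $i$ with $s\notin\rho_i$, so that $|J|<k$. If $J$ is nonempty, a Hall $s'$-subgroup $D$ of $C$ is non-torsion and $\rho_i$-large for all $i\in J$. By induction $D$ has an element $y$ of infinite order, the order being divisible by a prime from each $\rho_i$ with $i\in J$. Take $g=xy$. If $J$ is empty, let $y$ be any element of infinite order in $C$. Take $g=y$ if $s$ divides the order of $y$, and $g=xy$ otherwise.
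\end{proof}

\begin{proof}[Proof of Theorem \ref{ord}] If $G$ is not virtually pro-$\pi_i$ for any $i$, apply Lemma \ref{red} and Proposition \ref{pord} with $\rho_i=\pi_i'$. We obtain an element which is not a $\pi_i$-element for any $i$, and which has infinite order if $G$ is non-torsion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] Suppose that $G\notin\mathfrak P_n$. There are pairwise disjoint sets of primes $\rho_1,\dots,\rho_{n+1}$ such that $G$ is $\rho_i$-large for every $i$. Indeed, if $\pi(G)$ is infinite, split it into $n+1$ infinite sets. If $\pi(G)$ is finite, at least $n+1$ primes have infinite Sylow subgroups, and we take singletons. Any set of at most $n$ primes misses some $\rho_i$ and so is contained in $\rho_i'$. The three statements now follow from Theorems \ref{cent} and \ref{ord} with $\pi_i=\rho_i'$.
\end{proof}

It was asked in \cite{shu} whether the hypothesis of (S2) is satisfied by any groups besides torsion groups, pro-$p$ groups and profinite Frobenius groups with pro-$p$ kernel. It is. Let $p$ be odd, let $W=\mathbb F_p[[\mathbb Z_p]]\rtimes\mathbb Z_p$, and let $a$ be the involutory automorphism of $W$ induced by inversion in $\mathbb Z_p$. Then $C_W(a)$ is a nontrivial subgroup of the base group, so it has exponent $p$. In $G=W\langle a\rangle$ the $2$-part of any element outside $W$ is conjugate to $a$, so such an element has order dividing $2p$. Thus $G$ satisfies the hypothesis of (S2). It is neither torsion nor pro-$p$, and it is not a Frobenius group with kernel $W$ because $C_W(a)\neq1$. We do not have a classification of all the groups that satisfy this hypothesis.

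\section{Theorem \ref{ex}}

The group will be an inverse limit of iterated extensions of $q$-adic lattices, arranged so that each nontrivial element acts without fixed points on all but finitely many of the lattices. By a character we mean a homomorphism to $\mathbb C^*$ with open kernel.

\begin{lemma}\label{chars} The group $Q=\mathbb Z_q^d$ has characters $\mu_1,\mu_2,\dots$ such that each nontrivial element of $Q$ lies in the kernel of only finitely many $\mu_n$.
\end{lemma}
\begin{proof} Identify $\mathbb Z/q^{dn}\mathbb Z$ with a subgroup of $\mathbb C^*$ and set
$$\mu_n(x_1,\dots,x_d)=x_1+q^nx_2+\dots+q^{(d-1)n}x_d\pmod{q^{dn}}.$$
Suppose that $x_j$ is the first nonzero coordinate and has valuation $v$. For $n>v$ the sum has valuation $(j-1)n+v$, which is less than $dn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}] Let $q_1,q_2,\dots$ be an infinite sequence of primes, with repetitions allowed, whose set of terms is $\sigma$. We construct groups
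$$T_1=Q_1=\mathbb Z_{q_1},\qquad T_n=Q_n\rtimes T_{n-1}\quad(n\geq2),$$
where $Q_n\cong\mathbb Z_{q_n}^{d_n}$ with $1\leq d_n<\infty$, and $T_{n-1}$ acts on $Q_n$ with open kernel. For $i\leq n$ we regard $Q_i$ and $T_i$ as subgroups of $T_n$. As soon as $Q_i$ is defined, we fix characters $\mu_{i,1},\mu_{i,2},\dots$ of $Q_i$ as in Lemma \ref{chars}.

Suppose that $T_{n-1}$ has been constructed. Choose a positive multiple $e$ of $q_1^n$ such that the subgroup $A_i=Q_i^e$ of $e$th powers centralizes $Q_j$ whenever $i<j<n$. Each $A_i$ is normalized by $T_i$ and centralized by the later $Q_j$, so it is normal in $T_{n-1}$. Hence
$$A=A_1\times\dots\times A_{n-1}$$
is an open abelian normal subgroup of $T_{n-1}$. Let $f$ be its index. Then $f\geq2^n$, and $Q_i^f\leq A_i$ for each $i$.

We define characters $\lambda_i$ of $A_i$ in the order $i=n-1,\dots,1$. Let $c_i$ be the product of the orders of $\lambda_{i+1},\dots,\lambda_{n-1}$, with $c_{n-1}=1$. The map $y\mapsto y^{fc_i}$ is an isomorphism of $Q_i$ onto an open subgroup of $A_i$, and characters of that subgroup extend to $A_i$. So we can choose $\lambda_i$ with
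\begin{equation}\label{lam}
\lambda_i(y^{fc_i})=\mu_{i,n}(y)\qquad\text{for all }y\in Q_i.
\end{equation}
Let $\lambda$ be the character of $A$ whose restriction to $A_i$ is $\lambda_i$, and let $\zeta$ be a root of unity generating its image. Make $A$ act on $\mathbb Z[\zeta]$ through $\lambda$, and let $\Lambda$ be the induced $T_{n-1}$-module. It is a direct sum of $f$ copies of $\mathbb Z[\zeta]$, and on each of them an element $a\in A$ acts as multiplication by $\lambda(a^t)$ for a suitable $t\in T_{n-1}$. In particular, the action of $T_{n-1}$ has open kernel. Put $Q_n=\mathbb Z_{q_n}\otimes\Lambda$. This completes the construction, and we note that $d_n\geq f\geq2^n$.

Let $G$ be the inverse limit of the groups $T_n$ under the natural projections. Each $T_n$ is soluble and torsion-free, so $G$ is prosoluble and torsion-free. Clearly $\pi(G)=\sigma$, and $G$ has infinite rank since the $d_n$ are unbounded. Let $G_n$ be the kernel of $G\to T_n$. Then $G_{n-1}/G_n\cong Q_n$.

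Take $1\neq g\in G$, and let $i$ be the least index for which the image $x$ of $g$ in $T_i$ is nontrivial. Then $x\in Q_i$, and $x$ has only finitely many conjugates in $T_i$. By the choice of the characters there is $l\geq i$ such that
\begin{equation}\label{mu}
\mu_{i,n}(x^u)\neq1\qquad\text{for all }u\in T_i\text{ and all }n>l.
\end{equation}

Fix $n>l$ and return to the notation used in the construction of $Q_n$. Let $h$ be the image of $g$ in $T_{n-1}$, and put $a=h^f\in A$. Let $t\in T_{n-1}$ have image $u$ in $T_i$. The image of $a^t$ in $T_i$ is $(x^u)^f$. On $A$ the map $T_{n-1}\to T_i$ is the projection onto the first $i$ factors. Therefore
$$a^t=(x^u)^fw\qquad\text{with }w\in A_{i+1}\times\dots\times A_{n-1}.$$
Since $\lambda(w)^{c_i}=1$, it follows from \eqref{lam} and \eqref{mu} that
$$\lambda(a^t)^{c_i}=\lambda_i\big((x^u)^{fc_i}\big)=\mu_{i,n}(x^u)\neq1.$$
Thus $a$ acts on each summand of $\Lambda$ as a root of unity different from $1$. So $a-1$ has nonzero determinant on $\Lambda$ and is injective on $Q_n$. Consequently $h$ has no nontrivial fixed points in $Q_n$.

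We have shown that $g$ acts without nontrivial fixed points on $G_{n-1}/G_n$ for all $n>l$. As $\bigcap G_n=1$, it follows that $C_G(g)\cap G_l=1$. Hence $C_G(g)$ embeds in $T_l$, which is virtually abelian, has finite rank and involves only finitely many primes.
\end{proof}

Finally, we show that non-torsion Sylow subgroups cannot be avoided in such an example when $\sigma$ is infinite.

\begin{proposition}\label{survive} Let $G$ be a profinite group whose Sylow $q$-subgroups are nontrivial and torsion for infinitely many primes $q$. Then $G$ has an element whose order is divisible by infinitely many primes.
\end{proposition}
\begin{proof} Let $\sigma$ be the set of these primes. Apply Lemma \ref{red} to the cofinite subsets of $\sigma$ and pass to a Hall $\sigma$-subgroup. This allows us to assume that $G$ is prosoluble, $\pi(G)$ is infinite, and all Sylow subgroups are torsion.

We claim that, for some prime $s$, there is a nontrivial $s$-element $x$ with $\pi(C_G(x))$ infinite. If all Sylow subgroups are finite, this is Proposition \ref{pcent} with $k=1$ and $\rho_1=\pi(G)$. Suppose that $P_s$ is infinite. By Lemma \ref{basis} there are an elementary abelian subgroup $B$ of order $s^2$ and an open normal subgroup $N$ such that $B$ normalizes $P_r\cap N$ for every prime $r$. Infinitely many of the groups $P_r\cap N$ with $r\neq s$ are nontrivial. By Lemma \ref{cc}(ii), one element of $B^\#$ has nontrivial fixed points in infinitely many of them. The claim follows.

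A Hall $s'$-subgroup of $C_G(x)$ satisfies the same assumptions as $G$, so we can repeat the argument inside it. Continuing in this way, we obtain infinitely many pairwise commuting nontrivial elements whose orders are powers of distinct primes. They generate a procyclic subgroup, and a generator of this subgroup is the required element.
\end{proof}

\end{document}
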